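\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\er}{e_{\mathrm{res}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}

\title[Ignition of a sheared hard-sphere gas]{Ignition of a sheared hard-sphere gas\\ and nonexistence of the quenched state}
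\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper concerns the spatially homogeneous Boltzmann equation for hard spheres with an arbitrary restitution coefficient, an arbitrary linear deformation, and thermal noise of strength $\theta\ge0$. We show that the competition between heating and cooling in a cold gas is decided by the reproduction number $\cR$ of a cascade of fast particles. If $\cR>1$, every solution other than the Dirac mass heats up to a temperature bounded below independently of the initial data and of $\theta$. If $\cR<1$ and the collisionless flow is damped, a cold gas stays cold. For a sheared suspension with Stokes drag we prove that $\cR>1$ above an explicit Stokes number. In this range the quenched steady state predicted by moment closures does not exist for the Boltzmann equation: it is a transient with lifetime of order $\log^2\theta$. For elastic spheres at large Stokes number, where the closures predict three steady states, we prove that there is exactly one nontrivial steady state and that it attracts all nontrivial solutions.
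\end{abstract}

\maketitle

\section{Introduction}

A spatially homogeneous gas of inelastic hard spheres, subject to a linear deformation with constant matrix $A\in\R^{3\times3}$ and to thermal noise of strength $\theta\ge0$, is described by the initial value problem
\begin{equation}\label{eq}
\partial_tf-\nabla_v\cdot(Avf)-\theta\Delta_vf=Q_e(f,f),\qquad f(0)=f_0 .
\end{equation}
Here $f(t)$ is the distribution of the particle velocity $v\in\R^3$ at time $t\ge0$. The collision operator depends on a constant restitution coefficient $\er\in[0,1]$. It is the symmetric bilinear operator with weak form
\[
\langle Q_e(f,g),\varphi\rangle=\frac12\iiint|v-v_*|\big(\varphi(v')+\varphi(v_*')-\varphi(v)-\varphi(v_*)\big)\dd\sigma\,f(\mathrm dv)\,g(\mathrm dv_*),
\]
where $\mathrm d\sigma$ is the uniform probability measure on $\mathbb S^2$ and
\[
v'=v-\frac z2\big(v-v_*-|v-v_*|\sigma\big),\qquad v_*'=v+v_*-v',\qquad z=\frac{1+\er}2\in\Big[\frac12,1\Big].
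\]
In the elastic case $\er=1$ we write $Q$ for $Q_e$.

Throughout, $f_0$ belongs to the set $\cP$ of probability measures on $\R^3$ with zero mean and finite moments $m_k=\int|v|^kf(\mathrm dv)$ of all orders. Convergence in $\cP$ means weak convergence together with convergence of all moments. The temperature is $T=m_2/3$. We denote by $\mu_T$ the centered Maxwellian of temperature $T$ and set $\mu=\mu_1$. When $\theta=0$, the Dirac mass $\delta_0$ is a stationary solution. All other solutions are called \emph{nontrivial}. We call $A$ \emph{damped} if all its eigenvalues have positive real part. The equation has the following scaling property: for $\lambda>0$,
\begin{equation}\label{scaling}
\text{the law of $v/\lambda$ under $f(t/\lambda)$ solves \eqref{eq} with $(A,\theta)$ replaced by $(A/\lambda,\theta/\lambda^3)$.}
\end{equation}

Two choices of $A$ are of particular interest. With $(E_{12})_{ij}=\delta_{i1}\delta_{2j}$, the matrix $A=\alpha E_{12}$ gives the uniform shear flow of a dry granular gas. The damped matrix
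\begin{equation}\label{susp}
A=\alpha E_{12}+I,\qquad\alpha\ge0,
\end{equation}
gives a sheared gas--solid suspension with Stokes drag. In that case $\alpha$ is the Stokes number and $\theta$ is the temperature of the surrounding gas.

Our aim is to decide, for hard spheres and without smallness assumptions, when shear heating overcomes cooling. For Maxwell molecules the second moments solve a closed linear system. Self-similar asymptotics under small deformation were proved for elastic collisions in \cite{JNV,BNV}. Carrillo, Chan, Duan and Li \cite{CCDL} extended them to nearly elastic collisions and identified the balance between heating and cooling; see also \cite{Cer01}. That work is our starting point. For hard spheres the moment equations do not close. The elastic Cauchy problem was solved in \cite{Cer89}. Solutions close to a hot Maxwellian were studied in \cite{Kepka,DLhard}, and thermostated steady states for small deformation were constructed in \cite{DLthermo}. Tails of sheared granular steady states were estimated in \cite{BGP} assuming their existence, and steady states of a linear model were found in \cite{MNV}.

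Far from equilibrium, what is expected of hard spheres comes from moment closures and simulations. Tsao and Koch \cite{TK} found that a dilute sheared suspension can settle either in a hot \emph{ignited} state or in a cold \emph{quenched} state; see also \cite{SMTK,SA}. Hayakawa and Takada \cite{HT} studied this transition for precisely the model \eqref{eq}, \eqref{susp}, and identified it with discontinuous shear thickening. For $\er=1$, Grad's closure gives the steady temperatures as the roots of
\begin{equation}\label{grad}
\alpha^2(\nu T+2\theta)=3(T-\theta)(\nu+2)^2,\qquad\nu=\mathrm{const}\cdot\sqrt T;
\end{equation}
see \cite[Eq.~(21)]{HT}. For every $\alpha>\sqrt{24}$ and all sufficiently small $\theta>0$ there are three roots. The smallest, $T\approx(1+\alpha^2/6)\theta$, is the quenched state. The prediction is natural, since collisions are rare in a cold gas and the collisionless flow is damped. We shall prove that it is false for the Boltzmann equation when $\alpha$ is large.

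The reason is that a fast particle collides frequently however cold the gas is. It hits a particle at rest, the shear accelerates both, and the process repeats. To measure this cascade, put $v^-=\frac z2(v-|v|\sigma)$, $v^+=v-v^-$ and $v_t=e^{-tA}v$. For functions on $\R^3_*=\R^3\setminus\{0\}$, extended by zero at the origin, define
\begin{equation}\label{defG}
\cK\varphi(v)=\int\big(\varphi(v^+)+\varphi(v^-)\big)\dd\sigma,\qquad
\cF\varphi(v)=\int_0^\infty|v_t|\,e^{-\int_0^t|v_s|\dd s}\varphi(v_t)\dd t,\qquad
\cG=\cK\cF .
\end{equation}
Thus, if a particle of velocity $v$ collides in a gas at rest, $\cG\varphi(v)$ is the expected sum of $\varphi$ over the velocities at which the two outgoing particles next collide. Let $\cC$ be the set of nonzero, nonnegative, continuous functions with compact support in $\R^3_*$. The \emph{reproduction number} is
\begin{equation}\label{defR}
\cR=\cR(A,\er)=\sup\big\{\rho\ge0:\ \cG^n\varphi>\rho^n\varphi\text{ on }\supp\varphi\text{ for some }\varphi\in\cC,\ n\ge1\big\},
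\end{equation}
with $\sup\emptyset=0$. Since $\cG1\le2$, we have $\cR\le2$. Moreover, $\cR$ is unchanged when $A$ is multiplied by a positive number. Our first result shows that $\cR=1$ is the threshold for ignition.

\begin{theorem}\label{thm:crit}
Let $A\in\R^{3\times3}$ and $\er\in[0,1]$.
\begin{enumerate}
\item If $\cR>1$, then there is $T_*>0$ such that, for every $\theta\ge0$, every nontrivial solution of \eqref{eq} satisfies
\[
\liminf_{t\to\infty}T(t)\ge T_* .
\]
The same $T_*$ works for all matrices in a neighborhood of $A$. If in addition $\er<1$ or $\tr A>0$, then a nontrivial stationary solution exists for every $\theta\ge0$.
\item If $\cR<1$ and $A$ is damped, then there are $\epsilon,c,C>0$ such that $T(0)+\theta\le\epsilon$ implies
\[
T(t)\le C\big(T(0)+\theta\big)^{1/2}e^{-ct}+C\theta\qquad(t\ge0).
\]
For $\theta\le\epsilon$ there is a stationary solution with $T\le C\theta$.
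\end{enumerate}
\end{theorem}

The criterion can be verified for the flows of physical interest, for every restitution coefficient.

\begin{theorem}\label{thm:values}
Let $\er\in[0,1]$.
\begin{enumerate}
\item If $\sup_{t\ge0}\|e^{-tA}\|=\infty$, then $\cR=2$. This includes simple shear and planar extension.
\item For the suspension \eqref{susp}, $\cR<1$ if $\alpha\le2$, and $\cR>1$ if $\alpha\ge200/(1+\er)$. In the latter case, for every $\theta\ge0$, every nontrivial solution satisfies
\[
\liminf_{t\to\infty}T(t)\ge c\,\alpha^2,
\]
where $c>0$ depends only on $\er$. In particular, there is no quenched steady state however small $\theta>0$ is, and for $\theta=0$ no nontrivial solution converges to $\delta_0$ in $\cP$.
\end{enumerate}
\end{theorem}

The quenched state survives as a long transient, whose duration we determine up to a constant factor.

\begin{theorem}\label{thm:life}
Let $A$ be damped and $\cR>1$. There are $c,C>0$ such that, for all sufficiently small $\theta>0$, the solution with $f_0=\mu_\theta$ satisfies
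\[
T(t)\le C\theta\quad\text{for }t\le c\log^2\theta,\qquad\qquad T(t)\ge c\quad\text{for }t\ge C\log^2\theta .
\]
\end{theorem}

For elastic spheres at large Stokes number we describe the large time behavior completely. Let $L=2Q(\mu,\cdot)$, and let $a=-\int v_1v_2\,L^{-1}(v_1v_2\mu)\dd v>0$ be the Chapman--Enskog viscosity at unit temperature.

\begin{theorem}\label{thm:unique}
Let $\er=1$ and let $A$ be given by \eqref{susp}. There is $\alpha_1$ such that, for all $\alpha\ge\alpha_1$ and all $\theta\ge0$, equation \eqref{eq} has exactly one nontrivial stationary solution $G\in\cP$, and every nontrivial solution converges to $G$ in $\cP$ as $t\to\infty$. As $\alpha\to\infty$, uniformly in $\theta$, the temperature of $G$ is asymptotic to the positive root of
\[
T=\theta+\frac a3\,\alpha^2\sqrt T .
\]
\end{theorem}

Thus only the largest of the three roots of \eqref{grad} corresponds to a steady state when $\alpha$ is large. The constant $200$ is not optimized. We do not decide whether ignited and quenched states coexist in some part of the range $2<\alpha<200/(1+\er)$, so our results do not conflict with the simulations of \cite{HT} at moderate shear rates. The critical case $\cR=1$ and uniqueness for $\er<1$ are also left open. In \cite{TK} the cold gas is agitated by collisions due to the finite particle diameter rather than by noise, an effect which is not part of \eqref{eq}.

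Several of our tools come from other settings. The linear description of a fast particle hitting particles at rest was used for granular energy cascades by Ben-Naim and Machta \cite{BM}. Next-generation operators such as $\cG$ are standard in epidemiology \cite{DHM}, and the passage from a lower bound on $\limsup T$ to one on $\liminf T$ is a classical argument of persistence theory \cite{FM}. Stationary solutions are obtained by the fixed point method of \cite{GPV,JNV,CCDL}. The separate treatment of the energy mode in Theorem \ref{thm:unique} follows the strategy of Mischler and Mouhot \cite{MM} for weakly inelastic gases.

The remainder of the paper has two parts. Section \ref{sec:measure} treats general $A$ and $\er$. After collecting basic facts, we compare solutions with the cascade in Section \ref{sec:cascade} and estimate $\cR$ in Section \ref{sec:values}. Theorems \ref{thm:crit}--\ref{thm:life} are proved in Sections \ref{sec:ign}--\ref{sec:life}. In Section \ref{sec:hot} we show that an elastic suspension at large Stokes number becomes hot and nearly Maxwellian, and we deduce Theorem \ref{thm:unique}.

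\section{Measure-valued solution}\label{sec:measure}

For a signed measure $h$ we write $\|h\|_k=\int\langle v\rangle^k|h|(\mathrm dv)$, where $\langle v\rangle^2=1+|v|^2$. The corresponding space of functions is $L^1_k$. The letters $c,C$ denote positive constants which may change from line to line.

\begin{definition}
A solution of \eqref{eq} on an interval is a weakly continuous curve in $\cP$, with locally bounded moments, that satisfies the equation in the sense of distributions. It is \emph{entire} if the interval is $\R$.
\end{definition}

We split $Q_e(f,f)=Q_e^+(f,f)-\nu_ff$, where $\nu_f(v)=\int|v-v_*|f(\mathrm dv_*)$. Let $V_t$ solve $\mathrm dV_t=-AV_t\dd t+\sqrt{2\theta}\dd B_t$ with $V_0=v$, where $B_t$ is a Brownian motion. Solutions satisfy the mild form
\begin{equation}\label{mild}
f(t)=U(t,s)f(s)+\int_s^tU(t,\tau)\,Q_e^+(f,f)(\tau)\dd\tau,
\end{equation}
where
\[
\langle U(t,s)h,\varphi\rangle=\int\E\Big[\varphi(V_{t-s})\exp\Big(-\int_s^t\nu_{f(\tau)}(V_{\tau-s})\dd\tau\Big)\Big]h(\mathrm dv).
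\]
We also use Kato's inequality: if $\partial_th=\nabla\cdot(Bvh)+\eta\Delta h-\nu h+J$ with $\eta\ge0$ and $\nu\ge0$, then
\begin{equation}\label{kato}
\frac{\mathrm d}{\mathrm dt}\|h\|_k\le C_k(\|B\|+\eta)\|h\|_k-\|\nu h\|_k+\|J\|_k .
\end{equation}
Finally, by Lu and Mouhot \cite{LM},
\begin{equation}\label{LM}
\text{an entire solution of $\partial_tg=Q(g,g)$ with unit temperature is identically equal to $\mu$.}
\end{equation}

Since $|v^+|^2+|v^-|^2\le|v|^2$, we have $\cK|v|^k=\vartheta_k|v|^k$ with $\vartheta_2\le1$ and $\vartheta_k<1$ for $k>2$. This yields the usual moment estimates.

\begin{lemma}\label{lem:mom}
Every solution satisfies
\begin{align}
T'&=-\frac23\int v\cdot Av\,f+2\theta-\frac{z(1-z)}6\iint|v-v_*|^3ff_*,\label{energy}\\
m_k'&\le-c_km_{k+1}+C_k(m_1+\|A\|)m_k+C_k\theta m_{k-2},\qquad k\ge3.\label{povzner}
\end{align}
Consequently, for bounded $\|A\|$ and $\theta$, a bound for $T$ on $[t-1,t]$ implies a bound for each $m_k(t)$. If $\er<1$, then $T(t)\le C$ for $t\ge1$, independently of $f_0$.
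\end{lemma}

\begin{proof}
Identity \eqref{energy} is a direct computation. The function $|v-v_*|\int(|v'|^k+|v_*'|^k-|v|^k-|v_*|^k)\dd\sigma$ is locally Lipschitz and homogeneous of degree $k+1$. For $|v_*|\le|v|$, comparison with its value at $v_*=0$ bounds it by $-(1-\vartheta_k)|v|^{k+1}+C|v|^k|v_*|$. This gives \eqref{povzner}, with constants uniform in $z$. The last two claims follow from the superlinear damping $m_{k+1}\ge m_k^{1+1/k}$ and $\iint|v-v_*|^3ff_*\ge(6T)^{3/2}$.
\end{proof}

\begin{lemma}\label{lem:wp}
Each $f_0\in\cP$ generates a unique global solution. A sequence of solutions with convergent parameters and locally uniformly bounded moments has a subsequence which converges in $\cP$, locally uniformly in time, to a solution. Every nonempty closed convex subset of $\cP$ which is forward invariant and has bounded temperature contains a stationary solution.
\end{lemma}

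\begin{proof}
The moment bounds and the weak form give tightness and equicontinuity in time, and they allow us to pass to the limit. This proves the compactness statement. Existence follows in the same way after replacing $|v-v_*|$ by $\min(|v-v_*|,n)$, since \eqref{povzner} without its first term holds uniformly in $n$. For the difference $h$ of two solutions $f,g$, inequality \eqref{kato} and the energy inequality in a collision give $\frac{\mathrm d}{\mathrm dt}\|h\|_2\le C\|f+g\|_3\|h\|_2$. This proves uniqueness, and by compactness also continuous dependence.

Intersect the given convex set with $\{m_k\le C_k\text{ for all integers }k\ge3\}$. For large $C_k$ the intersection is nonempty, compact, convex, and invariant by \eqref{povzner}. The Schauder--Tychonoff theorem gives a solution of period $2^{-n}$ in it for each $n$. Any limit of these solutions is stationary.
\end{proof}

\subsection{Collision cascade}\label{sec:cascade}

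By Fatou's lemma, $\cG$ preserves the class of nonnegative lower semicontinuous functions. We use repeatedly that if such functions increase to a limit which strictly exceeds a continuous function on a compact set, then one of them already does. We begin with two positivity properties.

\begin{lemma}\label{lem:pos}
Let $\varphi\in\cC$.
\begin{enumerate}
\item A nontrivial solution satisfies $f(t)\ne\delta_0$ for all $t>0$. If $f(s)\ne\delta_0$, then $\langle f(t),\varphi\rangle>0$ for all $t>s$ close to $s$.
\item If $A+A^{\mathsf T}$ has a negative eigenvalue, then on each compact subset of $\R^3_*$ we have $\cG^n\varphi>0$ for all large $n$. Otherwise $\cG|v|^3\le\vartheta_3|v|^3$ and $\cR\le\vartheta_3<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first make a geometric observation. Fix $v_*$, and let $S$ be a closed set such that $v\in S$ implies $v'\in S$ for all $\sigma$. Then for each $v\in S$, the set $S$ contains the closed ball with center $v_*$ and radius $|v-v_*|$. To see this, take $v_*=0$. If $\sigma$ makes a small angle $\chi$ with $v$, then $v'$ is turned toward $\sigma$ by the angle $z\chi/2+O(\chi^2)$, while $|v'|=|v|(1-O(\chi^2))$. Performing $n$ collisions with $\chi$ of order $1/n$ and letting $n\to\infty$, we find that $S$ contains the sphere of radius $|v|$. One collision produces every speed in $[(1-z)|v|,|v|]$, so $S$ contains all smaller spheres as well.

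(1) The first claim follows from $f(t)\ge U(t,0)f_0$. Let $S$ be the set of points each of whose neighborhoods has positive $f(t)$-measure for all $t>s$ close to $s$. This set is closed. By weak continuity it contains $\supp f(s)$, and hence two distinct points $v,v_*$. By \eqref{mild}, it contains all outcomes of a collision between two of its points. The observation gives $2v_*-v\in S$. Iterating, we find points of $S$ arbitrarily far from $v$, and therefore arbitrarily large balls centered at $v$. So $S=\R^3$.

(2) Let $S$ consist of the origin and the common zeros of the functions $\cG^n\varphi$, $n\ge0$. By lower semicontinuity, $S$ is closed and $v\in S$ implies $e^{-tA}v^\pm\in S$ for all $\sigma$ and $t\ge0$. Note that $v^+=v$ when $\sigma=v/|v|$. If $S\ne\{0\}$, then $S$ contains a ball centered at the origin. When $A+A^{\mathsf T}$ has a negative eigenvalue, $\|e^{-tA}\|>1$ for some $t>0$, and the observation shows that the radius of the ball can be multiplied by this factor. Then $S=\R^3$, which contradicts $\varphi\neq0$. Thus the open sets $\{\cG^n\varphi>0\}$ cover $\R^3_*$. They increase with $n$, because $\psi(v)>0$ implies $\cG\psi(v)>0$ for lower semicontinuous $\psi\ge0$. This proves the first claim.

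If $A+A^{\mathsf T}\ge0$, then $|v_t|\le|v|$, so $\cG|v|^3\le\vartheta_3|v|^3$. At a maximum point of $\varphi/|v|^3$ we obtain $\cG^n\varphi\le\vartheta_3^n\varphi$, whence $\cR\le\vartheta_3$.
\end{proof}

The next lemma states that a cold solution of the nonlinear equation produces fast particles at least as efficiently as the cascade. There is no additive error term, so it applies however few fast particles there are.

\begin{lemma}\label{lem:comp}
Let $\varphi,\psi\in\cC$ and $n\ge1$ satisfy $\cG^n\varphi>\psi$ on $\supp\psi$. Then there are $\epsilon\in(0,1)$ and $\ell>0$ with the following property. Let $f$ solve \eqref{eq} with parameters $A',z',\theta$ such that $\|A'-A\|$, $|z'-z|$ and $\theta$ are at most $\epsilon$, and with the collision operator multiplied by a constant $\rho\in(0,1]$. If $s\le t$ and $T\le\epsilon$ on $[s,t+\ell]$, then
\[
\int_s^{t+\ell}\langle f(\tau),|v|\varphi\rangle\dd\tau\ \ge\ \rho^n\int_s^t\langle f(\tau),|v|\psi\rangle\dd\tau .
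\]
\end{lemma}

\begin{proof}
Let first $n=1$. Denote by $\cF_\ell$ the operator $\cF$ with the time integral restricted to $[0,\ell]$. Choose $\ell$ such that the continuous function $\cK\cF_\ell\varphi$ exceeds $\psi$ on $\supp\psi$. With $V_t$ built from $A'$ and $\theta$, put
\[
\Psi(v)=\E\int_0^\ell|V_\tau|\,\varphi(V_\tau)\exp\Big(-\int_0^\tau\big(|V_u|+\sqrt{3\epsilon}\big)\dd u\Big)\dd\tau .
\]
The loss rate is $\rho\nu_f(v)\le|v|+\sqrt{3\epsilon}$. Dropping the first term of \eqref{mild} and using Fubini's theorem, we get
\[
\int_s^{t+\ell}\langle f,|v|\varphi\rangle\dd\tau\ge\rho\int_s^t\langle Q_e^+(f,f),\Psi\rangle\dd\tau .
\]
In the gain term we keep only the pairs with one velocity in $\supp\psi$ and the other in the ball of radius $\epsilon^{1/4}$. These two sets are disjoint for small $\epsilon$, and the ball has mass at least $1-3\sqrt\epsilon$. By symmetry,
\[
\langle Q_e^+(f,f),\Psi\rangle\ge\int_{\supp\psi}\Big[(1-3\sqrt\epsilon)\inf_{|v_*|\le\epsilon^{1/4}}|v-v_*|\int\big(\Psi(v')+\Psi(v_*')\big)\dd\sigma\Big]f(\mathrm dv).
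\]
As $\epsilon\to0$, $\Psi$ tends to $\cF_\ell\varphi$ locally uniformly. Hence the bracket tends to $|v|\cK\cF_\ell\varphi$, uniformly on $\supp\psi$ and over the admissible parameters. It therefore exceeds $|v|\psi$ for small $\epsilon$.

For $n>1$, write the lower semicontinuous function $\cG^{n-1}\varphi$ as an increasing limit of functions $\chi_j\in\cC$ with $\cG^{n-1}\varphi>\chi_j$ on $\supp\chi_j$. For large $j$ we have $\cG\chi_j>\psi$ on $\supp\psi$. The claim follows by induction.
\end{proof}

\subsection{Reproduction number for shear flow}\label{sec:values}

The operator $\cG/2$ is the transition operator of the following, possibly killed, Markov chain. Given $X\in\R^3_*$, choose $\sigma$ uniformly and let $Y$ be $X^+$ or $X^-$ with equal probability. Let $\mathcal E$ be an independent exponential variable of mean one, and let $\tau$ be the time at which $\int_0^t|Y_s|\dd s$ reaches $\mathcal E$, where $Y_s=e^{-sA}Y$. The next state is $X'=Y_\tau$, and the chain is killed if $\tau=\infty$. We use three facts.

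First, $\frac{\mathrm d}{\mathrm dt}|Y_t|\le\|A\||Y_t|$ gives
\begin{equation}\label{overshoot}
|X'|\le|Y|+\|A\|\,\mathcal E .
\end{equation}
Second, each of $X^\pm$ is uniform on a sphere of diameter $z|X|$. By Archimedes' theorem, its component in any direction is uniform on an interval of length $z|X|$. Third, if $D\subset\R^3_*$ is compact with nonempty interior $D^\circ$, then
\begin{equation}\label{setcrit}
\cG^n\mathbf 1_{D^\circ}>\rho^n\ \text{ on }D\qquad\Longrightarrow\qquad\cR\ge\rho .
\end{equation}
This follows by approximating $\mathbf 1_{D^\circ}$ from below by elements of $\cC$.

\begin{lemma}\label{lem:unbounded}
If $\sup_{t\ge0}\|e^{-tA}\|=\infty$, then $\cR=2$.
\end{lemma}

\begin{proof}
The matrix $A$ has either an eigenvalue with negative real part or a nontrivial Jordan block on the imaginary axis. In both cases a suitable unit left eigenvector $\xi\in\mathbb C^3$ satisfies
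\[
|v_t|\ge|\xi\cdot v|,\qquad|v_t|\ge c\,t\,|\xi\cdot v|-C|v|\qquad(t\ge0,\ v\in\R^3).
\]
Put $N=|X|/|\xi\cdot Y|$. Archimedes' theorem, applied to the real or imaginary part of $\xi$, gives $\E N^{1/2}\le C$. In particular the chain is never killed, and $|X|/|X'|\le N$. Since $|Y|\le|X|$, the inequality $|Y_t|\le16|X|$ forces $t\le CN$. The density of $\tau$ is at most $|Y_t|$, so
\[
\PP\big(|X'|\le16|X|\ \big|\ Y\big)\le\min(1,C|X|N)\le(C|X|N)^{1/4}.
\]
It follows that
\[
\E\Big(\frac{|X|}{|X'|}\Big)^{1/4}\le\frac12+C|X|^{1/4}\,\E N^{1/2}.
\]
Also $\E|Y|^2\le|X|^2/2$, so $\E|X'|\le|X|/\sqrt2+\|A\|$ by \eqref{overshoot}. Thus $\Phi(x)=|x|+|x|^{-1/4}$ satisfies $\E\Phi(X')\le\frac34\Phi(X)+C_0$ for some $C_0$.

Start the chain in $D=\{\Phi\le32C_0\}$. For all large $n$ its $n$-th state satisfies $\E\Phi(X_n)\le8C_0$, and hence lies in $D^\circ$ with probability at least $3/4$. So $\cG^n\mathbf 1_{D^\circ}\ge\frac34\,2^n$ on $D$, and \eqref{setcrit} gives $\cR=2$.
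\end{proof}

\begin{lemma}\label{lem:explicit}
If $A=\alpha E_{12}+I$ and $\alpha z\ge100$, then $\cR>1$.
\end{lemma}

\begin{proof}
Put $x_0=\alpha z/110$ and let $|X|\ge x_0$. The first component of $Y_t$ gives
\[
|Y_t|\ge\alpha|Y_2|\,e^{-t}|t-t_*|,\qquad t_*=Y_1/(\alpha Y_2),
\]
where $Y_1,Y_2$ denote the components of $Y$. The integral $\int_0^1e^{-t}|t-t_*|\dd t$ is smallest at $t_*=\log\frac2{1+e^{-1}}$, where it equals $(1+e^{-1})t_*-e^{-1}>0.15$. Moreover, the set of $t\in[0,1]$ with $|Y_t|\le x_0$ has measure at most $2ex_0/(\alpha|Y_2|)$. Therefore
\[
\PP(\tau>1\mid Y)\le e^{-0.15\alpha|Y_2|},\qquad
\PP(\tau\le1,\ |X'|\le x_0\mid Y)\le\min\Big(1,\frac{5.5\,x_0^2}{\alpha|Y_2|}\Big).
\]
Both bounds decrease with $|Y_2|$. By Archimedes' theorem, $|Y_2|$ stochastically dominates $uzx_0/2$ with $u$ uniform on $(0,1)$. Hence the probability that $\tau>1$ or $|X'|\le x_0$ is at most
\[
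\int_0^1\Big(e^{-6.8u}+\min\Big(1,\frac{0.1}u\Big)\Big)\dd u\le\frac1{6.8}+\frac{1+\log10}{10}<0.48 .
\]
The ratio $|Y|/|X|$ is almost surely less than one, and its law does not depend on $X$. By \eqref{overshoot} we can thus choose $x_1>x_0$ so large that $|X|\le x_1$ implies $\PP(\tau<\infty,|X'|\ge x_1)\le0.01$. For $D=\{x_0\le|x|\le x_1\}$ we obtain $\cG\mathbf 1_{D^\circ}>2\cdot0.51$ on $D$. By \eqref{setcrit}, $\cR\ge1.02$.
\end{proof}

\subsection{Ignition}\label{sec:ign}

\begin{proof}[Proof of Theorem \ref{thm:crit}(1)]
Choose $\varphi\in\cC$, $n\ge1$ and $\lambda>1$ with $\cG^n\varphi>\lambda\varphi$ on $\supp\varphi$. Let $\epsilon,\ell$ be given by Lemma \ref{lem:comp} with $\psi=\lambda\varphi$. All estimates below are uniform over matrices within distance $\epsilon$ of $A$.

\emph{Step 1: a solution cannot stay cold.} Let $\theta\le\epsilon$ and $I(t)=\int_s^t\langle f,|v|\varphi\rangle\dd\tau$. As long as $T\le\epsilon$ on $[s,t+\ell]$, we have
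\begin{equation}\label{growth}
I(t+\ell)\ge\lambda I(t),\qquad\text{whereas always}\quad I(t)\le C(t-s).
\end{equation}
For a nontrivial solution, $I(t)>0$ for $t>s$ by Lemma \ref{lem:pos}. Hence $T>\epsilon$ at arbitrarily large times. This step also applies when $z$ is changed by at most $\epsilon$.

\emph{Step 2: the uniform lower bound.} Let $\theta\le1$. If $t\ge2$ and $T(t)\le1$, then $m_k(t)\le C_k$ for all $k$. Indeed, $T\le C$ on $[t-1,t]$, by Lemma \ref{lem:mom} if $\er<1$, and because $T'\ge-CT$ if $\er=1$. We claim that there is $T_1>0$ such that
\begin{equation}\label{noreturn}
\theta\le\epsilon,\quad t_0\ge2,\quad T(t_0)\ge\epsilon\qquad\Longrightarrow\qquad T(t)\ge T_1\ \text{ for all }t\ge t_0 .
\end{equation}
Otherwise there are solutions $f_j$ and times $2\le t_j<t_j'$ with $T_j(t_j)=\epsilon$, $T_j\le\epsilon$ on $[t_j,t_j']$, and $T_j(t_j')\to0$. Along a subsequence, the parameters converge and $f_j(t_j+\cdot)$ converges to a solution with initial temperature $\epsilon$. If $t_j'-t_j$ has a bounded subsequence, this solution reaches $\delta_0$ in finite time, contrary to Lemma \ref{lem:pos}. If $t_j'-t_j\to\infty$, it satisfies $T\le\epsilon$ forever, contrary to Step 1. This proves \eqref{noreturn}. Together with Step 1 it gives $\liminf T\ge T_1$ when $\theta\le\epsilon$.

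If $\epsilon\le\theta\le1$, then \eqref{energy} and $m_3\le(m_2m_4)^{1/2}$ give $T'\ge2\epsilon-C\sqrt T$ whenever $t\ge2$ and $T\le1$. So $\liminf T\ge c$. This argument uses only a bound on $\|A\|$. Hence the case $\theta>1$ reduces to $\theta=1$ by \eqref{scaling}.

\emph{Step 3: stationary solutions.} If $\er<1$, then $\{T\le R\}$ is invariant for large $R$ by \eqref{energy}. For $\theta>0$, Lemma \ref{lem:wp} gives a stationary solution, which is nontrivial. For $\theta\le1$ these solutions have bounded moments and $T\ge T_*$. Letting $\theta\to0$ gives a nontrivial stationary solution for $\theta=0$.

Let now $\er=1$ and $\tr A>0$. Take stationary solutions $G_j$ with parameters $z_j\uparrow1$ and $\theta_j=\theta+1/j$. Suppose that their temperatures $T_j$ tend to infinity along a subsequence, and rescale $G_j$ to unit temperature. By \eqref{povzner} the rescaled measures have bounded moments. By \eqref{scaling} and \eqref{LM} they converge to $\mu$. But \eqref{energy} gives $\int v\cdot Av\,G_j\le3\theta_j$. Dividing by $T_j$ and passing to the limit yields $\tr A\le0$, a contradiction. Thus $T_j$ is bounded, and a subsequence of $G_j$ converges to a stationary solution. If $\theta>0$ it is nontrivial. If $\theta=0$ it has $T\ge\epsilon$ by Step 1.
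\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:values}]
The statements on $\cR$ follow from Lemmas \ref{lem:unbounded}, \ref{lem:explicit} and \ref{lem:pos}(2), since the matrix \eqref{susp} satisfies $A+A^{\mathsf T}\ge0$ for $\alpha\le2$. In particular $\cR>1$ on the compact family $\{E_{12}+\gamma I:0\le\gamma\le z/100\}$. By Theorem \ref{thm:crit}(1), a single $T_*$ works for this family. Applying \eqref{scaling} with $\lambda=\alpha$ gives $\liminf T\ge T_*\alpha^2$.
\end{proof}

\subsection{Quenching}\label{sec:quench}

In this subsection and the next, $A$ is damped. Then $|v_t|\le Ce^{-ct}|v|$, and $q(v)=\int_0^\infty|v_t|^2\dd t$ is a positive definite quadratic form with $Av\cdot\nabla q=|v|^2$. The linearization of \eqref{eq} at $\delta_0$, for $\theta=0$, acts on test functions vanishing at the origin by
\[
\cL\varphi=-Av\cdot\nabla\varphi+|v|(\cK\varphi-\varphi).
\]

\begin{lemma}\label{lem:lyap}
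If $\cR<1$, then there is a nonnegative $Z_0\in C_c^\infty(\R^3_*)$ such that $W=q+|v|^4+Z_0$ satisfies $\cL W\le-c(|v|^2+|v|^5)$.
\end{lemma}

\begin{proof}
Let $\mathcal X$ be the Banach lattice of continuous functions on $\R^3_*$ with norm $\sup|\varphi|/|v|^3$. Both $\cK$ and $\cF$ are bounded positive operators on $\mathcal X$. We first show that the spectral radius $r$ of $\cG$ on $\mathcal X$ is less than one. By Lemma \ref{lem:pos}(2) we may assume that $A+A^{\mathsf T}$ has a negative eigenvalue.

\emph{Step 1: the essential spectral radius.} We have $\cG|v|^k\le C|v|^{k+1}$, and \eqref{overshoot} gives $\cG|v|^k\le(\vartheta_k+o(1))|v|^k$ as $|v|\to\infty$. Put $w_0=|v|^2+|v|^4$. There are thus $\vartheta<1$ and a compact annulus $D\subset\R^3_*$ such that
\begin{equation}\label{outside}
\cG|v|^3\le\vartheta|v|^3,\qquad\cG w_0\le\vartheta w_0\qquad\text{outside }D.
\end{equation}
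By Dini's theorem we can choose $\chi\in\cC$ with $\chi\le1$ such that $\cG((1-\chi)|v|^3)\le\vartheta|v|^3$ on $D$ as well. Then $\varphi\mapsto\cG((1-\chi)\varphi)$ has norm at most $\vartheta$.

We claim that $\varphi\mapsto\cG(\chi\varphi)$ is compact. The measure representing $\varphi\mapsto\cG\varphi(v)$ is the sum of the images of two continuous densities under the maps $(t,\sigma)\mapsto e^{-tA}v^\pm$. The Jacobian of such a map is a nonzero multiple of $\sigma\cdot Av^\pm$. This is a polynomial in $\sigma$ whose odd part is a nonzero multiple of $\sigma\cdot Av$, so it vanishes only on a null set. Apart from a set of arbitrarily small mass, uniformly for nearby $v$, the parameter space is therefore covered by finitely many patches on which the map is a diffeomorphism depending smoothly on $v$. Changing variables on each patch shows that the representing measure is continuous in $v$ for the total variation norm. Hence the functions $\cG(\chi\varphi)$, with $\varphi$ in the unit ball of $\mathcal X$, are locally equicontinuous. They are also uniformly bounded and vanish in a fixed neighborhood of the origin, so they form a precompact subset of $\mathcal X$. Consequently the essential spectral radius of $\cG$ is at most $\vartheta$.

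\emph{Step 2: $r<1$.} Nussbaum's version of the Krein--Rutman theorem \cite{Nus} states that a positive operator on a Banach lattice whose spectral radius exceeds its essential spectral radius has a nonnegative eigenvector for the spectral radius. If $r\ge1$, we thus obtain $\psi\in\mathcal X\setminus\{0\}$ with $\psi\ge0$ and $\cG\psi=r\psi$. By Lemma \ref{lem:pos}(2), $\psi>0$ on $\R^3_*$. Since $\psi/w_0\to0$ at the origin and at infinity, $\varphi=(\psi-\eta w_0)_+$ belongs to $\cC$ for small $\eta>0$, and
\[
\cG\varphi\ge\psi-\eta\,\cG w_0 .
\]
On $\supp\varphi\setminus D$ the right-hand side exceeds $\varphi$, by \eqref{outside}. On $D$ it exceeds $\rho\varphi$, for any fixed $\rho<1$, if $\eta$ is small. So $\cR\ge1$, a contradiction.

\emph{Step 3: construction of $W$.} Since $\vartheta_4<1$, there are $g\in\cC$ and $c>0$ such that
\[
\cL(q+|v|^4)\le-3c(|v|^2+|v|^5)+g .
\]
Put $u=\sum_{n\ge0}\cG^n(g/|v|)\in\mathcal X$ and $Z=\cF u\ge0$, so that $u=g/|v|+\cK Z$. By \eqref{defG}, $Z$ is continuously differentiable along the flow, with $-Av\cdot\nabla Z=|v|(Z-u)$. Hence $\cL Z=-g$.

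Let $\chi_n\in C_c^\infty(\R^3_*)$ satisfy $0\le\chi_n\le1$, $|v||\nabla\chi_n|\le C$, and $\chi_n=1$ on $\{1/n\le|v|\le n\}$. Take $n$ so large that this annulus contains $\supp g$. On the annulus, $\cL(\chi_nZ)\le-g$. Outside it, $\cL(\chi_nZ)\le C(|v|^3+|v|^4)$, which is at most $c(|v|^2+|v|^5)$ for large $n$. Finally let $Z_0$ be a mollification of $\chi_nZ$. By Friedrichs' commutator lemma, $Z_0$ and $Av\cdot\nabla Z_0$ approximate $\chi_nZ$ and $Av\cdot\nabla(\chi_nZ)$ uniformly, with supports in a fixed compact subset of $\R^3_*$. The resulting error in $\cL$ is again at most $c(|v|^2+|v|^5)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}(2)]
Let $\Gamma(v,v_*)=|v-v_*|\int(W(v')+W(v_*')-W(v)-W(v_*))\dd\sigma$. This function is symmetric, and $\Gamma(v,0)=|v|(\cK W-W)(v)$. The weight $W$ is comparable to $|v|^2+|v|^4$, and $|\nabla W|\le C(|v|+|v|^3)$. Hence
\[
|\Gamma(v,v_*)-\Gamma(v,0)-\Gamma(v_*,0)|\le C|v_*|W(v)\qquad\text{for }|v_*|\le|v| .
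\]
For $J=\langle f,W\rangle$, Lemma \ref{lem:lyap} and $m_1\le C\sqrt J$ now give
\[
J'\le-cJ+CJ^{3/2}+C\theta(1+J).
\]
So $J'\le-cJ/2+C\theta$ as long as $J$ is small. On $[0,1]$ we have $T\le C(T(0)+\theta)$ by \eqref{energy}. Lemma \ref{lem:mom} and $m_4\le(m_2m_6)^{1/2}$ then give $J(1)\le C(T(0)+\theta)^{1/2}$, and the stated bound follows. For small $\theta$ and a suitable $C$, the convex set $\{J\le C\theta\}$ is invariant. By Lemma \ref{lem:wp} it contains a stationary solution.
\end{proof}

\subsection{Lifetime of the cold state}\label{sec:life}

A particle needs of order $|\log\theta|$ collisions to pass from speed $\sqrt\theta$ to speed one, and most of them have a probability equal to a power of $\theta$. The cascade therefore starts from a mass of order $\exp(-C\log^2\theta)$. We now make both sides of this estimate precise.

\begin{proof}[Proof of Theorem \ref{thm:life}]
\emph{Step 1: the cold phase.} Fix $C_1>1$ such that $q(v'),q(v_*')\le C_1q(v)$ whenever $|v_*|\le|v|$. Let $m$ be the largest integer with $C_1^m\le\theta^{-1/4}$, so that $m$ is comparable to $|\log\theta|$. Put
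\[
y=\frac q{\sqrt\theta},\qquad w_1=\frac{y^m}{1+y^m},\qquad w_2=(|v|-1)_+^3,\qquad J=\langle f,w_1+w_2\rangle .
\]
We have $Av\cdot\nabla w_1\ge0$. With $\beta=Cm^2\sqrt\theta$, the concavity of $x/(1+x)$ and the inequality $\beta y^{m-1}\le y^m+\beta^m$ give
\[
\theta\Delta w_1\le\frac{\beta y^{m-1}}{1+y^m}\le w_1+\beta^m .
\]
Let $|v_*|\le|v|$. Then
\[
|v-v_*|\big(w_1(v')+w_1(v_*')\big)\le4|v|\min\big(1,C_1^my(v)^m\big)\le C(1+|v|)w_1(v).
\]
For the last inequality, use $w_1\ge1/2$ if $y\ge1$, and $|v|\le C\theta^{1/4}$ if $y<1$. The collision term of $w_2$ vanishes if $|v|<1/2$. Otherwise we use
\[
|v|^3-C(1+|v|^2)\le w_2\le|v|^3,\qquad|v'|^3+|v_*'|^3\le(|v|^2+|v_*|^2)^{3/2},
\]
to bound it by $C|v|^3(1+|v_*|)$. The drift and diffusion terms of $w_2$ are at most $C|v|^3\mathbf 1_{|v|\ge1}$. For small $\theta$, both $(1+|v|)w_1$ and $|v|^3\mathbf 1_{|v|\ge1/2}$ are at most $C(w_1+w_2)$. Altogether,
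\[
J'\le C(1+m_1)J+\beta^m .
\]
The Gaussian moments of $f_0$ give $J(0)\le(Cm\sqrt\theta)^m+Ce^{-c/\theta}$. Thus $J(0)+\beta^m\le\exp(-c\log^2\theta)$. As long as $T\le1$, we obtain $J(t)\le\exp(Ct-c\log^2\theta)$. This is at most $\theta$ for $t\le c_1\log^2\theta$, if $c_1$ is small.

Splitting at $y=1$ gives $m_3\le C\theta^{1/4}m_2+CJ$. On this time interval we therefore have
\[
\frac{\mathrm d}{\mathrm dt}\langle f,q\rangle\le-m_2+C\theta+Cm_3\le-\frac12m_2+C\theta .
\]
Hence $T\le C\theta<1$, and by continuity this holds on all of $[0,c_1\log^2\theta]$.

\emph{Step 2: the seed of the cascade.} Let $\varphi$ and $\epsilon$ be as in the proof of Theorem \ref{thm:crit}(1). For $\rho\le1$ let $f^\rho(t)$ be the law of $v/\rho$ under $f(t)$. It solves \eqref{eq} with the same $A$, with noise $\theta/\rho^2$, and with collision operator $\rho Q_e$. Put
\[
I_\rho(t)=\int_0^t\langle f^\rho,|v|\varphi\rangle\dd\tau,\qquad\varphi_2(v)=\tfrac12\varphi(v/2),
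\]
so that $\langle f^\rho,|v|\varphi_2\rangle=\langle f^{2\rho},|v|\varphi\rangle$. Since $\cR>1$, Lemma \ref{lem:pos}(2) gives $k\ge1$ and $c_0>0$ with $\cG^k\varphi_2>c_0\varphi$ on $\supp\varphi$. By Lemma \ref{lem:comp} and Step 1, there are constants $C_2,\ell'$ such that
\[
I_{2\rho}(t+\ell')\ge c_0\rho^kI_\rho(t)\qquad\text{if }C_2\sqrt\theta\le\rho\le\tfrac12\text{ and }t+\ell'\le c_1\log^2\theta .
\]
Choose $\rho_0=2^{-j}\in[C_2\sqrt\theta,2C_2\sqrt\theta)$. The initial datum of $f^{\rho_0}$ is a Maxwellian whose temperature lies in a fixed compact subset of $(0,\infty)$. The first term of \eqref{mild} therefore gives $I_{\rho_0}(1)\ge c$. Since $j\le C|\log\theta|$, we can iterate $j$ times and obtain
\[
I_1(1+j\ell')\ge c\,(c_0\rho_0^k)^j\ge\exp(-C\log^2\theta).
\]
By \eqref{growth} with $s=0$, the temperature exceeds $\epsilon$ at some time $t_0\le C\log^2\theta$. Step 1 shows that $t_0\ge2$, so \eqref{noreturn} completes the proof of Theorem \ref{thm:life}.
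\end{proof}

\section{Nearly Maxwellian solution}\label{sec:hot}

In this part we prove Theorem \ref{thm:unique}. By \eqref{scaling} with $\lambda=\alpha$, the equation becomes
\begin{equation}\label{eq3}
\partial_tf=v_2\partial_{v_1}f+\gamma\nabla\cdot(vf)+\kappa\Delta f+Q(f,f),\qquad\gamma=1/\alpha,\quad\kappa=\theta/\alpha^3 .
\end{equation}
We allow $0\le\gamma\le1/100$ and any $\kappa\ge0$. With $P[h]=\int v_1v_2\,h$, the temperature satisfies
\begin{equation}\label{T3}
T'=-\tfrac23P[f]-2\gamma T+2\kappa,\qquad|P[f]|\le\tfrac32T .
\end{equation}
Thus $\liminf T\ge\kappa$. By the proof of Theorem \ref{thm:values}, also $\liminf T\ge T_*$ for nontrivial solutions, with an absolute constant $T_*>0$. We call a solution \emph{warm} on an interval if $T\ge\frac12\max(T_*,\kappa)$ there. Every nontrivial solution is eventually warm, and warm solutions satisfy $|T'|\le6T$.

Let $g$ be the law of $v/\sqrt T$ under $f$. Put $\delta=T^{-1/2}$ and introduce the collision time $\mathrm ds=\sqrt T\dd t$. Then
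\begin{equation}\label{eqg}
\partial_sg=Q(g,g)+\cD g,\qquad
\cD h=\delta\,\nabla\cdot\Big(\big(E_{12}-\tfrac13P[g]I\big)vh\Big)+\kappa\delta^3\,\nabla\cdot(vh+\nabla h).
\end{equation}
For warm solutions, $\delta\le C$ and $\kappa\delta^3\le2\delta$. By \eqref{povzner}, after one unit of collision time we have
\begin{equation}\label{gbounds}
m_k(g)\le C_k\quad(k\ge0),\qquad\nu_g(v)\ge c\langle v\rangle .
\end{equation}
The second bound follows from $\nu_g(v)\ge\max(|v|,m_1-|v|)$ and $m_1\ge m_2^{3/2}m_4^{-1/2}$. In this part all constants are independent of $\gamma$ and $\kappa$.

\subsection{Temperature of entire solutions}

\begin{lemma}\label{lem:weak}
Let $f_n$ be solutions of \eqref{eq3}, possibly with different parameters, which are warm on $[t_n-1,t_n+1]$ and satisfy $T_n(t_n)\to\infty$. Then $g_n\to\mu$ in $\cP$ at the times $t_n$. In particular, if $\gamma>0$, every solution on $[0,\infty)$ has bounded temperature.
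\end{lemma}

\begin{proof}
On $[t_n-1,t_n+1]$ we have $T_n\ge e^{-6}T_n(t_n)$. Thus the coefficients of $\cD$ tend to zero, while in collision time, centered at $t_n$, these intervals exhaust $\R$. By \eqref{gbounds} and the compactness argument of Lemma \ref{lem:wp}, every limit of $g_n$ is an entire solution of $\partial_sg=Q(g,g)$. It equals $\mu$ by \eqref{LM}.

For a nontrivial solution with $\gamma>0$, it follows that $|P[f]|\le\gamma T$ whenever $t$ and $T(t)$ are large. Then \eqref{T3} gives $T'<0$ for large $T$.
\end{proof}

To use the $H$-theorem for measure data, we show that entire solutions have finite entropy. The use of plane integrals to bound the gain term goes back to Carleman \cite{Car}.

\begin{lemma}\label{lem:Lp}
If $\gamma$ is sufficiently small, every entire warm solution satisfies $\|g\|_{L^{5/2}}\le C$ at all times.
\end{lemma}

\begin{proof}
By \eqref{gbounds}, $\nu_f\ge c\sqrt T$. Letting the initial time in \eqref{mild} tend to $-\infty$, we get
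\begin{equation}\label{upper}
f(t)\le\int_0^\infty\exp\Big(-c\int_{t-u}^t\sqrt T\Big)\,S_uQ^+(f,f)(t-u)\dd u .
\end{equation}
Here $S_u$ is the push-forward by $e^{-u(E_{12}+\gamma I)}$, followed by convolution with a probability measure. For fixed $b\ge0$ and small $\gamma$,
\begin{equation}\label{kernel}
\int_0^\infty\exp\Big(-c\int_{t-u}^t\sqrt T\Big)(1+u)e^{2\gamma u}\,T(t-u)^{-b}\dd u\le C\,T(t)^{-b-1/2}.
\end{equation}
Indeed, for $u\le1$ the temperatures $T(t-u)$ and $T(t)$ are comparable. For $u\ge1$ we have $T(t-u)\ge T_*/2$, and the first factor is at most $\exp(-c'\sqrt{T(t)}-c'(u-1))$.

In a collision, each component of $v'$ is uniform on an interval of length $|v-v_*|$. Hence all one-dimensional marginals of $Q^+(f,f)$ have density at most one. The operator $S_u$ increases this bound at most by the factor $\|e^{u(E_{12}+\gamma I)}\|\le(1+u)e^{\gamma u}$. By \eqref{upper} and \eqref{kernel} with $b=0$, all one-dimensional marginals of $g$ have density at most $C$. In the representation $v'=v+((v_*-v)\cdot\omega)\omega$, the collision kernel is a multiple of $|(v_*-v)\cdot\omega|$. Integrating first in $v_*$, we obtain for $\varphi\ge0$
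\[
\langle Q^+(g,g),\varphi\rangle\le C\int\!\!\int_{\mathbb S^2}\!\int_\R|r|\,\varphi(v+r\omega)\dd r\dd\omega\,g(\mathrm dv).
\]
In other words, $Q^+(g,g)\le C\,g*|v|^{-1}$. Thus $Q^+(g,g)$ is bounded in $L^{5/2}+L^\infty$ and in $L^1$, and hence in $L^{5/2}$. By scaling, $\|Q^+(f,f)\|_{L^{5/2}}\le CT^{-2/5}$. The norm of $S_u$ on $L^{5/2}$ is at most $e^{2\gamma u}$. So \eqref{upper} and \eqref{kernel} with $b=2/5$ give $\|f\|_{L^{5/2}}\le CT^{-9/10}$, which is the claim.
\end{proof}

\begin{lemma}\label{lem:hot}
Let $f_n$ be entire warm solutions with $\gamma_n\to0$ and arbitrary $\kappa_n$. Then $\inf_tT_n\to\infty$, and $\sup_t\|g_n-\mu\|_k\to0$ for every $k$.
\end{lemma}

\begin{proof}
Suppose that $T_n(t_n)$ is bounded along a subsequence. Then $\kappa_n$ is bounded too. After translating in time and passing to the limit, we obtain an entire warm solution $f$ with $\gamma=0$. Lemma \ref{lem:Lp} gives
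\[
H(f):=\int f\log f=-\tfrac32\log T+O(1).
\]
The shear preserves $H$ and the diffusion decreases it. Thus the $H$-theorem holds in the usual form (cf.\ \cite{Cer89})
\[
H(f(t_2))+\int_{t_1}^{t_2}D(f)\dd t\le H(f(t_1)),
\]
where $D$ is Boltzmann's entropy production. It follows that $T$ and $H$ are bounded on $(-\infty,0]$, and that $\int_{-\infty}^0D(f)\dd t<\infty$.

Let $\bar f$ be a limit of $f(\cdot-j)$ as $j\to\infty$. The functional $D$ is convex, and hence weakly lower semicontinuous, in the pair $(ff_*,f'f_*')$. So $D(\bar f)=0$ for almost every time, and $\bar f(t)$ is a centered Maxwellian for all $t$. Then $P[\bar f]\equiv0$ and $Q(\bar f,\bar f)=0$. But \eqref{eq3} gives $\frac{\mathrm d}{\mathrm dt}P[\bar f]=-\int v_2^2\bar f<0$. This contradiction proves $\inf T_n\to\infty$.

By Lemma \ref{lem:weak}, $g_n\to\mu$ in $\cP$ uniformly in time. By Lemma \ref{lem:Lp} and \eqref{gbounds}, $g_n$ is bounded in $L^2$ with any polynomial weight. The estimate $\|Q^+(g,g)\|_{\dot H^1}\le C\|\langle v\rangle g\|_{L^2}^2$ of Bouchut and Desvillettes \cite{BD} shows that the gain terms are precompact in $L^1$. Hence $Q^+(g_n,g_n)\to\nu_\mu\mu$ in $L^1$, uniformly in time. In the equation
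\[
\partial_s(g_n-\mu)=\cD(g_n-\mu)-\nu_{g_n}(g_n-\mu)+\big[Q^+(g_n,g_n)-\nu_{g_n}\mu+\cD\mu\big],
\]
the bracket therefore tends to zero in $L^1$, uniformly in $s$. By \eqref{kato} and \eqref{gbounds}, so does $g_n-\mu$. Interpolation with \eqref{gbounds} gives the weighted norms.
\end{proof}

\subsection{Stationary ignited profile}

We say that a signed measure is \emph{microscopic} if it annihilates $1$, $v$ and $|v|^2$. By Gualdani, Mischler and Mouhot \cite[Section 4]{GMM}, for $k>2$ the operator $L=2Q(\mu,\cdot)$ generates an exponentially decaying semigroup on the microscopic subspace of $L^1_k$. In particular $L^{-1}$ is bounded there. We need this stability to persist under small drift and diffusion terms.

\begin{lemma}\label{lem:linear}
Let $k\ge4$. Let $h_n(s)$, $s\in\R$, be weakly continuous microscopic measures with $\sup_s\|h_n\|_{k+1}<\infty$ for each $n$, which solve
\[
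\partial_sh_n=Q(S_n,h_n)+\nabla\cdot(B_nvh_n)+\eta_n\Delta h_n+b_nh_n+j_n .
\]
Assume that the measures $S_n(s)$, the matrices $B_n(s)$, and the numbers $\eta_n(s)\ge0$ and $b_n(s)$ satisfy
\[
\sup_s\big(\|S_n-2\mu\|_{k+1}+\|B_n\|+\eta_n+|b_n|\big)\to0 .
\]
Then $\sup_s\|h_n\|_k\le C\sup_s\|j_n\|_k$ for large $n$. Suppose in addition that $\sup_s\|j_n\|_k$ is bounded and that $j_n(s)\to j$ weakly for each $s$, where $j\in L^1_k$ is microscopic and independent of $s$. Then $h_n(0)\to-L^{-1}j$ weakly.
\end{lemma}

\begin{proof}
Write $L=\Lambda-\nu_\mu$. By Hilbert's formula, $\Lambda$ maps the Dirac mass at $w$ to the function
\[
\Lambda_w(v)=\frac c{|v-w|}\exp\Big(-\frac{|v\cdot(v-w)|^2}{2|v-w|^2}\Big)-|v-w|\mu(v),
\]
which depends continuously on $w$ in $L^1_k$. Hence, for $\chi\in C_c(\R^3)$, the map $h\mapsto\Lambda(\chi h)$ takes bounded weakly convergent sequences to sequences converging in $L^1_k$. The weak form of $Q$ gives
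\[
\limsup_{|w|\to\infty}\frac{\|\Lambda_w\|_k}{\nu_\mu(w)\langle w\rangle^k}\le\vartheta_k<1,\qquad\|Q(S,h)\|_k\le C\|S\|_{k+1}\|h\|_{k+1}.
\]
Take $0\le\chi\le1$ with $\chi=1$ on a large ball. For large $n$, \eqref{kato} yields
\[
\frac{\mathrm d}{\mathrm ds}\|h_n\|_k\le-c\|h_n\|_{k+1}+\|\Lambda(\chi h_n)\|_k+\|j_n\|_k,
\]
and therefore
\begin{equation}\label{duh}
\|h_n(0)\|_k\le\int_{-\infty}^0e^{cs}\big(\|\Lambda(\chi h_n(s))\|_k+\|j_n(s)\|_k\big)\dd s .
\end{equation}

Next, a microscopic solution of $\partial_sh=Lh$ on $\R$ with $\|h\|_k$ bounded must vanish. Indeed, $h(s)=\int_{-\infty}^se^{-\nu_\mu(s-\tau)}\Lambda h(\tau)\dd\tau$ is a function. By the uniqueness estimate in Lemma \ref{lem:wp}, $h(s)=e^{(s-\tau)L}h(\tau)$, and this tends to zero as $\tau\to-\infty$.

Suppose that the first claim fails. After normalizing, translating in time and passing to a subsequence, we have $\sup_s\|h_n\|_k=1$, $\|h_n(0)\|_k\ge1/2$ and $\sup_s\|j_n\|_k\to0$. By equicontinuity, a further subsequence converges weakly, for each $s$, to a bounded microscopic solution of $\partial_sh=Lh$, that is, to zero. Then \eqref{duh} and dominated convergence give $\|h_n(0)\|_k\to0$, a contradiction.

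For the second claim, every weak limit $h$ is a bounded solution of $\partial_sh=Lh+j$. The previous argument shows that $h+L^{-1}j=0$.
\end{proof}

We call a solution of \eqref{eq3} \emph{complete} if it is entire, warm, and has bounded temperature. For $\gamma>0$, let $\bar T$ be the positive root of
\begin{equation}\label{Tbar}
\gamma\bar T=\tfrac a3\sqrt{\bar T}+\kappa .
\end{equation}
Put $\phi=L^{-1}(v_1v_2\mu)$, so that $P[\phi]=-a$. The function $\phi$ belongs to every $L^1_k$.

\begin{lemma}\label{lem:expansion}
Let $f_n$ be complete solutions with $0<\gamma_n\to0$. Then $\|g_n-\mu\|_5\le C\delta_n$ at all times for large $n$, and $(g_n-\mu)/\delta_n\to\phi$ weakly along any sequence of times. Moreover, $T_n/\bar T_n\to1$ uniformly in time.
\end{lemma}

\begin{proof}
We drop the index $n$. By \eqref{eqg}, $h=(g-\mu)/\delta$ solves
\[
\partial_sh=Q(g+\mu,h)+\cD h-\frac{\partial_s\delta}\delta\,h-v_1v_2\mu-\tfrac13P[g]\,\nabla\cdot(v\mu).
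\]
Here $|\partial_s\delta|/\delta\le3\delta$, and $P[g]\to0$ uniformly. For each $n$, $h$ is bounded in every $\|\cdot\|_k$ because $T$ is bounded. Lemmas \ref{lem:hot} and \ref{lem:linear} give the first two claims. In particular $P[g]=-(a+o(1))\delta$ uniformly in time, so \eqref{T3} becomes
\[
\tfrac12\frac{\mathrm d}{\mathrm dt}\log T=\big(\tfrac a3+o(1)\big)T^{-1/2}+\kappa T^{-1}-\gamma .
\]
Fix $\eta\in(0,1)$. By \eqref{Tbar}, for large $n$ the right-hand side is at most $-c_\eta\gamma$ when $T\ge(1+\eta)\bar T$, and at least $c_\eta\gamma$ when $T\le(1-\eta)\bar T$. If either case occurred, $\log T$ would be unbounded as $t\to-\infty$. This is impossible for a complete solution.
\end{proof}

\begin{lemma}\label{lem:one}
For sufficiently small $\gamma>0$ and every $\kappa\ge0$, equation \eqref{eq3} has at most one complete solution.
\end{lemma}

\begin{proof}
Suppose that there are distinct complete solutions $f,\tilde f$ along a sequence of parameters with $\gamma\to0$. All limits below refer to this sequence. We rescale both solutions by \eqref{scaling} with $\lambda=\sqrt{\bar T}$, call the new time $s$, and from now on write $\delta$ for the constant $\bar T^{-1/2}$. The equation becomes
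\[
\partial_sf=Q(f,f)+\cD_0f,\qquad\cD_0h=\delta v_2\partial_{v_1}h+\gamma\delta\nabla\cdot(vh)+\kappa\delta^3\Delta h .
\]
By \eqref{Tbar},
\begin{equation}\label{gamma}
\gamma=\tfrac a3\delta+\kappa\delta^2\ge\tfrac a3\delta .
\end{equation}
In particular the coefficients of $\cD_0$ tend to zero.

Write $f=\mu_T+\delta r$, where $T$ is the rescaled temperature and $r$ is microscopic. By Lemma \ref{lem:expansion}, $T\to1$ uniformly, $\|r\|_5\le C$, and $r\to\phi$ weakly along any sequence of times. Using $\nabla\cdot(v\mu_T)=-2T\partial_T\mu_T$ and $\Delta\mu_T=2\partial_T\mu_T$, we find
\begin{align*}
\partial_sT&=-\tfrac23\delta^2P[r]-2\gamma\delta T+2\kappa\delta^3,\\
\partial_sr&=2Q(\mu_T,r)+\delta Q(r,r)+\cD_0r-v_1v_2\frac{\mu_T}T+\tfrac23\delta P[r]\,\partial_T\mu_T .
\end{align*}
The same holds for $\tilde f=\mu_{\tilde T}+\delta\tilde r$. The differences $y=T-\tilde T$ and $h=r-\tilde r$ satisfy
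\begin{align}
\partial_sy&=-\tfrac23\delta^2P[h]-2\gamma\delta y,\label{eqy}\\
\partial_sh&=Q\big(2\mu_T+\delta(r+\tilde r),h\big)+\cD_0h+j,\notag
\end{align}
where
\[
j=2Q(\mu_T-\mu_{\tilde T},\tilde r)-v_1v_2\Big(\frac{\mu_T}T-\frac{\mu_{\tilde T}}{\tilde T}\Big)+\tfrac23\delta\big(P[r]\,\partial_T\mu_T-P[\tilde r]\,\partial_T\mu_{\tilde T}\big).
\]
Let $\bar y=\sup_s|y|$. Then $\|j\|_4\le C\bar y+C\delta\|h\|_4$, so Lemma \ref{lem:linear} gives $\sup_s\|h\|_4\le C\bar y$. Since $f\ne\tilde f$, we have $\bar y>0$.

Exchanging $f$ and $\tilde f$ if necessary, we may assume $\sup y=\bar y$. A bounded $C^1$ function on $\R$ has almost maximal points at which its derivative is arbitrarily small. After a translation in time we may thus arrange that
\begin{equation}\label{almostmax}
\frac{y(0)}{\bar y}\to1,\qquad\frac{\partial_sy(0)}{\delta^2\bar y}\to0 .
\end{equation}
By \eqref{eqy}, $|\partial_sy|\le C\delta\bar y$, so $y(s)/\bar y\to1$ for every fixed $s$. Consequently $j(s)/\bar y$ converges weakly to
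\[
j_\infty=\Big[2Q(\partial_T\mu_T,\phi)-v_1v_2\,\partial_T\frac{\mu_T}T\Big]_{T=1}.
\]
By Lemma \ref{lem:linear} and the bound on $\|h\|_4$, we have $P[h(0)]/\bar y\to P[-L^{-1}j_\infty]$.

This limit is determined by scaling. The function $\phi_T(v)=T^{-2}\phi(v/\sqrt T)$ satisfies $2Q(\mu_T,\phi_T)=v_1v_2\mu_T/T$ and $P[\phi_T]=-a\sqrt T$. Hence
\[
L(\phi_T-\phi)=v_1v_2\Big(\frac{\mu_T}T-\mu\Big)-2Q(\mu_T-\mu,\phi_T).
\]
Divided by $T-1$, the right-hand side tends to $-j_\infty$ in $L^1_4$ as $T\to1$. Thus $P[-L^{-1}j_\infty]=-a/2$. Inserting this in \eqref{eqy} and using \eqref{gamma}, we obtain
\[
\limsup\frac{\partial_sy(0)}{\delta^2\bar y}\le\frac a3-\frac{2a}3<0 .
\]
This contradicts \eqref{almostmax}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Let $\gamma=1/\alpha$ be as small as Lemma \ref{lem:one} requires, and let $f$ be a nontrivial solution of \eqref{eq3}. It is eventually warm, and its moments are bounded by Lemmas \ref{lem:weak} and \ref{lem:mom}. By Lemma \ref{lem:wp}, for any $t_n\to\infty$ a subsequence of $f(t_n+\cdot)$ converges to a complete solution. So a complete solution exists, and it is unique by Lemma \ref{lem:one}. Since its time translates are complete, it is a stationary solution $G$.

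Every limit point of $f(t)$ equals $G$, so $f(t)\to G$ in $\cP$. In particular $G$ is the only nontrivial stationary solution. By Lemma \ref{lem:expansion}, its temperature is $(1+o(1))\bar T$ as $\gamma\to0$, uniformly in $\kappa$. In the original variables temperatures are multiplied by $\alpha^2$, and \eqref{Tbar} becomes $T=\theta+\frac a3\alpha^2\sqrt T$. This finishes the proof of Theorem \ref{thm:unique}.
\end{proof}

\end{document}
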